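\documentclass[fleqn,letterpaper,11pt]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\TCNF}{\textup{2-CNF}}
\newcommand{\AFF}{\textup{AFF}}
\newcommand{\HORN}{\textup{HORN}}
\newcommand{\EP}{\ensuremath{\textup{IHSB}_{+}}}
\newcommand{\EN}{\ensuremath{\textup{IHSB}_{-}}}

\title{Clausal Deletion Backdoors for QBF: Short Proofs by Branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eriksson, Lagerkvist, Ordyniak, Osipov, Panolan and Rychlicki recently showed
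that a quantified Boolean formula (QBF) can be evaluated in $\bigoh^*(2^k)$ time
if all its constraints, apart from some on $k$ variables, are 2-clauses, or if
they are all linear equations. They also showed that the corresponding problem
for Horn clauses is W[1]-hard. We give short proofs of these results. Both
algorithms branch along the quantifier prefix and discard a branch after
comparing it with its sibling. For 2-CNF, one branch is a subformula of the
other. For equations, one is a copy of the other with some variables negated.
Neither proof constructs a strategy, eliminates quantifiers, or relies on the
tractability of the quantified base class. In a separate argument we prove fixed
parameter tractability for the one case that Eriksson et al.\ left open, which
completes the dichotomy for finite Boolean constraint languages.
\end{abstract}

\section{Introduction}

A standard way to solve an instance of SAT is to find a small set of variables,
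a \emph{backdoor}, whose instantiation leads into a tractable class, and to try
all its assignments. For the \emph{quantified Boolean formula} problem (QBF) this
method fails, since variables have to be assigned in the order of the prefix. One
can require the backdoor to contain the variables on which it
depends~\cite{SamerSzeider}. Without such a requirement QBF is PSPACE-hard even
for backdoors of constant size to 2-CNF, Horn or affine
formulas~\cite{Backdoors}. Eriksson et al.~\cite{CC} found a stricter notion of
backdoor that is useful for arbitrary prefixes.

\begin{definition}[\cite{CC}]
Let $\cC$ be a class of conjunctive formulas. If $\Phi=\cQ.(\phi\land\psi)$ with
$\phi\in\cC$, then the set $B$ of variables of $\psi$ is a \emph{clause covering
backdoor} (CC-backdoor) for $\Phi$ to $\cC$.
\end{definition}

The variables of $B$ may occur anywhere in $\cQ$ and in $\phi$. The main result
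of~\cite{CC} determines the complexity of evaluating $\Phi$, with parameter
$k=|B|$, for the three classical base classes. The problem is solvable in
$\bigoh^*(2^k)$ time for \TCNF{} and for linear equations (\AFF), and it is
W[1]-hard for 3-\HORN{} even with a $\forall\exists$ prefix
\cite[Theorems~3.3, 4.4 and~5.3]{CC}. We prove all three statements from scratch
in Sections~\ref{sec:2cnf}--\ref{sec:horn}.

For \TCNF{} we keep the look-ahead rule of Eriksson et al.\ and simplify its
justification. They close the formula under resolution, evaluate quantified
2-CNF formulas at each step, and prove that a branch can be discarded by building
one strategy tree from another. All of this can be dropped. If propagating a
value misses the backdoor, then the clauses that remain are also clauses of the
other branch, and deleting clauses cannot make a true formula false. The property
of propagation used here goes back to Even, Itai and Shamir~\cite{EIS}, and
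assignments with this property are known as
\emph{autarkies}~\cite{MS,KullmannShukla}. Gent and Rowley~\cite{GentRowley} used
propagation for quantified 2-CNF without a backdoor.

For \AFF{} our proof is different. Eriksson et al.\ state that branching in prefix
order does not suffice for this class. They construct a kernel by three phases of
pivoting and elimination, and then analyse it to reduce the running time from
$4^k$ to $2^k$. We show that branching does suffice. Either the equations have a
symmetry that negates the outermost variable and fixes the backdoor, or the
backdoor determines that variable. In the first case the two branches are
equivalent. In the second they share no assignment to the backdoor. The argument
never looks at which variables are universal. That negation symmetries preserve
truth is well known~\cite{KauersSeidl}.

For \HORN{} we use a variant of the reduction in~\cite{CC} that produces clauses
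of size three directly.

Eriksson et al.\ go on to classify all finite Boolean constraint languages,
except those equivalent to $d$-\EP{} or $d$-\EN{} for $d\geq3$, which they leave
open. In Section~\ref{sec:class} we prove that these cases are fixed parameter
tractable (FPT) and derive the full classification. The earlier sections do not
depend on this. Two side results of~\cite{CC}, the kernel with $2k$ variables and
the hardness for IHSB formulas of unbounded arity, are neither needed nor
reproved.

\section{Preliminaries}\label{sec:prelim}

\subsection{Clauses and Equations}

Formulas are conjunctions of clauses and of linear equations over GF(2). We write
$V(\phi)$ for the variables of $\phi$. For a partial assignment $\tau$, the
formula $\phi[\tau]$ results from substituting $\tau$, deleting satisfied clauses
and deleting false literals. We use the following classes.
\begin{enumerate}
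\item \TCNF: every clause has at most two literals.
\item \AFF: systems of linear equations.
\item 3-\HORN: every clause has at most three literals, at most one of them
positive.
\item $d$-\EP: positive clauses with at most $d$ literals (possibly none),
implications $(p\to q)$, and negative unit clauses. Negating all variables gives
$d$-\EN.
\end{enumerate}

\subsection{Quantified Boolean Formulas}

A QBF $\Phi$ consists of a prefix, which quantifies each variable existentially
or universally, and a quantifier-free matrix. We obtain $\Phi[\tau]$ by applying
$\tau$ to the matrix and removing the assigned variables from the prefix. If $x$
is the outermost variable, then $\Phi[x=0]$ and $\Phi[x=1]$ are the
\emph{branches} of $\Phi$. The value of $\Phi$ is their disjunction if $x$ is
existential and their conjunction if $x$ is universal. Equivalently, two players
assign their variables in prefix order, and $\Phi$ is true when the existential
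player can ensure that the matrix is satisfied. The symbols $\Rightarrow$ and
$\Leftrightarrow$ compare truth values. Quantifiers of variables absent from the
matrix have no effect.

\begin{proposition}\label{prop:basic}
Let $\Phi$ be a QBF.
\begin{enumerate}
\item If $\Phi$ is true, then it stays true when clauses are deleted.
\item Negating a variable throughout the matrix does not change the value of
$\Phi$.
\item Suppose that the matrix entails $y=b$. Then $\Phi$ is false if $y$ is
universal, and $\Phi\Leftrightarrow\Phi[y=b]$ if $y$ is existential.
\end{enumerate}
\end{proposition}
\begin{proof}
The first two items hold because conjunction and disjunction are monotone and
commutative. For the third, the existential player loses every play with
$y\neq b$.
\end{proof}

Throughout, an \emph{instance} is a formula $\Phi=\cQ.(\phi\land\psi)$ with $n$
variables, where $\phi$ is in the base class and $B=V(\psi)$ has at most $k$
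elements.

\subsection{Parameterized Complexity}

We follow~\cite{Cygan}. The notation $\bigoh^*$ hides factors polynomial in the
input size, and FPT means solvable in $\bigoh^*(f(k))$ time for a computable $f$.
As in~\cite{CC}, our hardness reductions map yes-instances to \emph{false}
formulas, and W[1]-hardness is meant in this sense. It excludes FPT algorithms
unless $\mathrm{FPT}=\mathrm{W}[1]$.

\section{Backdoors into 2-CNF}\label{sec:2cnf}

Let $\phi\in\TCNF$, let $\psi$ be in CNF, and let $x$ be the outermost variable.
An assignment \emph{touches} a clause if it assigns one of its variables. For
$b\in\{0,1\}$, start with the assignment $\alpha_b=(x=b)$. While $\alpha_b$
touches a clause of $\phi$ without satisfying it, consider such a clause. It has
at most one unassigned literal. If it has one and that literal is existential,
extend $\alpha_b$ to satisfy it. Otherwise stop and say that $b$ \emph{fails}.

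Put $\Phi_b=\bot$ if $b$ fails, and $\Phi_b=\Phi[\alpha_b]$ otherwise. By
Proposition~\ref{prop:basic}(3), we have $\Phi_b\Leftrightarrow\Phi[x=b]$.

\begin{lemma}\label{lem:2cnf}
If $b$ does not fail and $\alpha_b$ assigns no variable of $B$, then
$\Phi_{1-b}\Rightarrow\Phi_b$.
\end{lemma}
\begin{proof}
The assignment $\alpha_b$ satisfies every clause of $\phi$ that it touches, and it
touches no clause of $\psi$. So the clauses of $\Phi_b$ are the untouched clauses
of $\Phi$. These do not contain $x$, and hence they are also clauses of
$\Phi[x=1-b]$. Apply Proposition~\ref{prop:basic}(1).
\end{proof}

\begin{theorem}\label{thm:2cnf}
A QBF with a CC-backdoor of size $k$ to \TCNF{} can be evaluated in
$\bigoh^*(2^k)$ time.
\end{theorem}
\begin{proof}
A formula without variables is evaluated directly. Otherwise compute $\Phi_0$ and
$\Phi_1$. If some value fails, or if Lemma~\ref{lem:2cnf} applies to some value,
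then we know an implication $\Phi_{1-b}\Rightarrow\Phi_b$. In this case recurse
only on $\Phi_b$ if $x$ is existential, and only on $\Phi_{1-b}$ if $x$ is
universal. In the remaining case both $\alpha_0$ and $\alpha_1$ assign a variable
of $B$. We recurse on both formulas, and each has a backdoor of size at most
$k-1$. The recursion tree thus has depth at most $n$ and at most $2^k$ leaves, and
each node takes polynomial time.
\end{proof}

\section{Backdoors into Affine}\label{sec:aff}

Let $\phi$ be the system $Az=c$ over GF(2), where $z$ lists the variables of the
prefix, and let $x$ be the outermost variable. A \emph{flip} is a vector $v$ with
\[
  Av=0,\qquad v(x)=1,\qquad v(y)=0\ \text{ for all } y\in B.
\]
Whether a flip exists is decided by solving this linear system.

\begin{lemma}\label{lem:aff}
If there is a flip, then $\Phi[x=0]\Leftrightarrow\Phi[x=1]$. If there is none,
then any two solutions of $\phi$ that agree on $B$ agree on $x$.
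\end{lemma}
\begin{proof}
If $v$ is a flip, then $z$ satisfies $\phi\land\psi$ exactly when $z+v$ does. So
the matrix of one branch is equivalent to that of the other with the variables in
the support of $v$ negated, and Proposition~\ref{prop:basic}(2) applies. For the
second statement, the difference of two solutions that agree on $B$ but not on $x$
is a flip.
\end{proof}

\begin{theorem}\label{thm:aff}
A QBF with a CC-backdoor of size $k$ to \AFF{} can be evaluated in
$\bigoh^*(2^k)$ time.
\end{theorem}
\begin{proof}
Return false if the equations have no solution, and evaluate directly if no
variables remain. Otherwise recurse on $\Phi[x=0]$ alone if there is a flip, and
on both branches if there is none. This is correct by Lemma~\ref{lem:aff}.

Each node of the recursion tree corresponds to an assignment $\tau$ to an initial
part of the prefix. Say that $\beta\colon B\to\{0,1\}$ \emph{fits} the node if some
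solution of the original system $\phi$ extends both $\tau$ and $\beta$. If $\beta$
fits a node, then it fits its parent. By Lemma~\ref{lem:aff}, applied to
$\Phi[\tau]$, it fits at most one child of each node. Hence $\beta$ fits at most
one node at each depth. Every internal node has solvable equations, so some
$\beta$ fits it. There are therefore at most $n2^k$ internal nodes, and each node
takes polynomial time.
\end{proof}

\begin{example}
Consider
\[
  \forall x_1\,\forall x_2\,\exists x_3\,\exists x_4.\;
  (x_1\oplus x_2\oplus x_3=0)\land(x_3\lor x_4)\land(\lnot x_3\lor\lnot x_4)
\]
with $B=\{x_3,x_4\}$. The vector $(1,1,0,0)$ is a flip, so we may set $x_1=0$. It
does not matter that this flip negates the universal variable $x_2$. The equation
now reads $x_2=x_3$ and there is no flip, so we branch on $x_2$. Each branch keeps
two of the four assignments to $B$.
\end{example}

Both algorithms run in polynomial space. For $k=0$ they reprove that quantified
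2-CNF and affine formulas can be evaluated in polynomial time. As observed
in~\cite{CC}, the base $2$ is optimal under the strong exponential-time hypothesis,
because $\psi$ may be the whole matrix.

\section{Intractability: Backdoors to Horn}\label{sec:horn}

We reduce from \textsc{Multipartite Independent Set}. Given a graph with its
vertices partitioned into $V_1,\dots,V_k$, this problem asks for an independent
set that meets every part. It is W[1]-hard with parameter
$k$~\cite[Section~13.2]{Cygan}.

\begin{theorem}\label{thm:horn}
QBF is W[1]-hard when parameterized by the size of a CC-backdoor to 3-\HORN, even
for prefixes $\forall\cdots\forall\exists\cdots\exists$.
\end{theorem}
\begin{proof}
Let $e_1,\dots,e_m$ be the edges. Take a universal variable $y_v$ for each vertex
$v$, followed by existential variables $x_1,\dots,x_k,s_0,\dots,s_m$. Let
\[
  \phi=\bigwedge_{i=1}^{k}\bigwedge_{v\in V_i}(x_i\to y_v)\;\land\;
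  \bigwedge_{j=1}^{m}\bigwedge_{v\in e_j}(s_{j-1}\land y_v\to s_j)\;\land\;
  (\lnot s_m)
\]
and $\psi=(s_0\lor x_1\lor\dots\lor x_k)$. The backdoor has size $k+1$.

Fix the universal variables and put $I=\{v: y_v=0\}$. There is a solution of $\phi$
with $x_i=1$ exactly when $I$ misses $V_i$, since the other existential variables
can be set to $0$. There is a solution with $s_0=1$ exactly when $I$ contains an
edge. Indeed, if $e_j\subseteq I$, set $s_0,\dots,s_{j-1}$ to $1$ and the other
existential variables to $0$. If $I$ contains no edge, then $s_0=1$ forces $s_m=1$.
So the matrix cannot be satisfied exactly when $I$ is independent and meets every
part, and the QBF is false exactly when such a set exists.
\end{proof}

\section{A Full CC-Classification}\label{sec:class}

We first settle the open case. Fix $d\geq2$, and let $\phi\in d$-\EP{} and $\psi$
be in CNF. Write $\phi^{\to}$ for the implications and negative unit clauses of
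$\phi$. A variable $p$ \emph{reaches} $q$ if a chain of zero or more implications
leads from $p$ to $q$.

For a set $S$ of universal variables, let $\Phi^S$ be $\Phi$ with all universal
variables outside $S$ made existential. We call $S$ a \emph{witness} if $\Phi^S$ is
false, in which case $\Phi$ is false too. We will show that every false instance
has a witness of size bounded in $k$. This is in the spirit of Chen's
\emph{collapsibility}~\cite{Chen}, which is also the model for the way we combine
two strategies below.

Aspvall, Plass and Tarjan~\cite{APT} proved that a quantified 2-CNF formula without
empty clauses is false if and only if its implication graph has (i)~an existential
literal in the same strong component as its complement, (ii)~a universal literal in
the same strong component as an earlier existential literal, or (iii)~a path from
one universal literal to another, possibly its complement. Each condition involves
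at most two universal variables. Hence, if $\cQ.\phi^{\to}$ is false, then $\Phi$
has a witness of size at most two.

\begin{lemma}\label{lem:few}
Suppose that $\cQ.\phi^{\to}$ is true and that at most $m$ universal variables
reach a variable of $B$. Then $\Phi$ can be evaluated in
$\bigoh^*(2^{m+k2^m})$ time. If it is false, it has a witness of size at most
$m+d\,2^{k2^m}$.
\end{lemma}
\begin{proof}
Let $D\supseteq B$ be the set of variables that reach a variable of $B$. Let $U$
and $W$ be the sets of universal variables inside and outside $D$. Obtain $\Phi'$
by setting all of $W$ to $0$.

We claim that $\Phi\Leftrightarrow\Phi'$. Clearly $\Phi\Rightarrow\Phi'$.
Conversely, take winning strategies for $\Phi'$ and $\cQ.\phi^{\to}$. The
existential player runs both against the opponent's moves, showing the first
strategy only the moves in $U$. They produce assignments $s$, extended by $0$ on
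$W$, and $t$. She plays according to
\[
  r(p)=s(p)\ \text{ for } p\in D,\qquad
  r(p)=s(p)\lor t(p)\ \text{ for } p\notin D.
\]
On universal variables this formula returns the opponent's moves, so $r$ is the
outcome of the play. It satisfies $\psi$ since $B\subseteq D$, the positive clauses
since $r\geq s$, and the negative unit clauses since $r\leq s\lor t$. Consider an
implication $p\to q$. If $q\in D$, then $p\in D$, and $r$ agrees with $s$ on both.
Otherwise $r(p)\leq s(p)\lor t(p)\leq s(q)\lor t(q)=r(q)$. This proves the claim.

Next we apply the standard universal expansion to $\Phi'$. For each
$a\colon U\to\{0,1\}$, take a copy of its matrix, substitute $a$, and index every
existential variable $p$ by the restriction of $a$ to the variables preceding $p$.
Let $E$ be the conjunction of these copies. Its solutions are the winning
strategies for $\Phi'$. The copies of $\psi$ contain at most $k2^m$ variables, and
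for each assignment $\beta$ to these variables we have $E[\beta]\in d$-\EP. Call a
variable of $E[\beta]$ \emph{blocked} if it reaches a variable that has a negative
unit clause. Blocked variables must be $0$, and setting all others to $1$ satisfies
the implications and negative unit clauses. So $E[\beta]$ is unsatisfiable exactly
when some positive clause $C$ has only blocked variables. Testing every $\beta$
gives the stated running time.

Suppose that $\Phi$ is false. For each $\beta$ choose such a clause $C$ and, for
each of its variables, a chain of implications ending in a negative unit clause.
Together these form an unsatisfiable set $R_\beta$. We count the variables of $W$ in
the clauses of $\Phi$ from which $R_\beta$ originates. The implications contribute
none. Each of the at most $|C|$ negative unit clauses contributes at most one. The
clause $C$ contributes at most $d-|C|$, because clauses of $\phi$ have at most $d$
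variables and clauses of $\psi$ have none in $W$. The total is at most $d$.

Let $S$ consist of $U$ and these variables of $W$, for all $\beta$. Then
$|S|\leq m+d\,2^{k2^m}$. Suppose that $\Phi^S$ had a winning existential strategy.
Playing it with $S\cap W$ set to $0$ assigns the variables of $E$. This assignment
satisfies every clause of $E$ that originates from a clause with no variable in
$W\setminus S$. It extends some $\beta$ and therefore satisfies $R_\beta$, a
contradiction. So $S$ is a witness.
\end{proof}

If many universal variables reach the same backdoor variable, then the universal
player can spare one of them to force it to $1$. This gives an induction on $k$.

\begin{theorem}\label{thm:ihsb}
For every $d\geq2$, QBF is FPT when parameterized by the size of a CC-backdoor to
$d$-\EP{} or to $d$-\EN.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:basic}(2) it suffices to treat $d$-\EP. Define
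\[
  m_0=0,\qquad g(k)=m_k+d\,2^{k2^{m_k}},\qquad m_{k+1}=(k+1)\,g(k).
\]
Note that $g(0)=d\geq2$ and that $g$ is strictly increasing. We describe the
algorithm and prove at the same time, by induction on $k$, that every false instance
has a witness of size at most $g(k)$.
\begin{enumerate}
\item If $\cQ.\phi^{\to}$ is false, reject. There is a witness of size at most two.
From now on it is true, so no universal variable reaches another.

\item Suppose that more than $g(k-1)$ universal variables reach some $y\in B$. Then
$y$ is existential, and we recurse on $\Phi[y=1]$ with parameter $k-1$. If this
formula is true, so is $\Phi$. If it is false, it has a witness $S$ with
$|S|\leq g(k-1)$. Choose a universal variable $u\notin S$ that reaches $y$. If
$\Phi^{S\cup\{u\}}$ were true, it would stay true after setting $u=1$, and then
after setting $y=1$ by Proposition~\ref{prop:basic}(3). Since $u$ is existential in
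$(\Phi[y=1])^S$, that formula would be true as well, a contradiction. So $\Phi$ is
false and has the witness $S\cup\{u\}$ of size at most $g(k)$.

\item Otherwise at most $m_k$ universal variables reach a variable of $B$, and we
apply Lemma~\ref{lem:few} with $m=m_k$.
\end{enumerate}
Step~1 takes polynomial time by Theorem~\ref{thm:2cnf}. Step~2 occurs at most $k$
times and Step~3 at most once.
\end{proof}

Now let $\Gamma$ be a finite set of Boolean relations. As in~\cite{CC}, let
$\Gamma$-EV be the evaluation problem in which $\phi$ is a conjunction of atoms over
$\Gamma$ and $\psi$ is in CNF, with parameter $|B|$. An operation \emph{preserves}
$\Gamma$ if each relation of $\Gamma$ is closed under its coordinatewise
application. We need three classical facts, none of which concerns backdoors.
\begin{itemize}
\item[(a)] A relation of arity at most $d$ that is preserved by majority, by
minority $x\oplus y\oplus z$, by $x\lor(y\land z)$, or by $x\land(y\lor z)$ is
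definable without auxiliary variables in \TCNF, \AFF, $d$-\EP, or $d$-\EN,
respectively~\cite{CKZ}.
\item[(b)] If $\land$ preserves $\Gamma$ and $x\land(y\lor z)$ does not, then every
Horn clause is definable by an existentially quantified conjunction of atoms over
$\Gamma$, equalities and unit clauses. This is read off Post's
lattice~\cite{Blocks}.
\item[(c)] If none of $\land$, $\lor$, majority and minority preserves $\Gamma$,
then QBF over $\Gamma$ is PSPACE-hard~\cite{Schaefer,CKS}.
\end{itemize}

\begin{theorem}\label{thm:class}
For every finite Boolean constraint language $\Gamma$, the problem $\Gamma$-EV is
\begin{itemize}
\item FPT if majority, minority, $x\lor(y\land z)$ or $x\land(y\lor z)$ preserves
$\Gamma$, with running time $\bigoh^*(2^k)$ in the first two cases,
\item W[1]-hard, even with one quantifier alternation, if none of these four
preserves $\Gamma$ but $\land$ or $\lor$ does, and
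\item PSPACE-hard already for $k=0$ otherwise.
\end{itemize}
\end{theorem}
\begin{proof}
In the first case, rewrite each atom using (a) and apply Theorem~\ref{thm:2cnf},
\ref{thm:aff} or~\ref{thm:ihsb}. The last case is (c).

In the second case we may assume, after negating all variables if necessary, that
$\land$ preserves $\Gamma$. Take a formula from Theorem~\ref{thm:horn} and replace
each clause of $\phi$ by its definition from (b), quantifying the new variables
innermost. Add innermost existential variables $c_0,c_1$, put $(\lnot c_0)$ and
$(c_1)$ into $\psi$, and replace the unit clauses of the definitions by equalities
with $c_0$ or $c_1$. Then remove the equalities one at a time. An equality between a
variable and itself is dropped. If it joins two distinct universal variables, output
a fixed false instance. Otherwise one side is existential, and we substitute the
other side for it. This is sound because all universal variables precede all
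existential ones. The prefix keeps its form, and the backdoor grows by at most two.
\end{proof}

This contains the partial classification in~\cite[Theorems~6.4 and~6.5]{CC}.

\section{Conclusion}

CC-backdoors to \TCNF{} and \AFF{} can both be evaluated by branching in prefix
order. The only facts about quantifiers that this requires are those in
Proposition~\ref{prop:basic}. Two questions seem natural.

\paragraph{A faster algorithm for $d$-\EP.}
The running time in Theorem~\ref{thm:ihsb} is a tower of exponentials whose height
is linear in $k$. We do not know whether an elementary, or even single-exponential,
dependence is possible.

\paragraph{Horn with arbitrary prefixes.}
Eriksson et al.~\cite{CC} ask how hard the Horn case becomes with more quantifier
alternations. Our arguments do not decide whether it can be solved in polynomial
time for every fixed $k$.

\end{document}
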